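\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\dE}{\delta_{\rm EdS}}
\newcommand{\one}{{\rm I}}
\newcommand{\two}{{\rm II}}
\begin{document}
\title{\bf VACUUM ENERGY: THE COSMIC COINCIDENCE FOR ANY NEGATIVE EQUATION OF STATE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a flat universe whose smooth energy has a time-dependent equation of state $w(a)<0$, we prove two-sided bounds on the asymptotic collapsed mass fraction and on the anthropic distribution of the ratio $\R$ of smooth energy to matter at collapse. The asymptotic spherical collapse threshold is monotone in $w$, and lies between $3/2$ and $1.630$ whenever $-1\le w(a)\le-1/3$. For every constant $w<0$ and every fluctuation spectrum, a flat prior gives $\R\le2$ at collapse a probability between $2-\sqrt3\approx0.27$ and $3\sqrt6/16\approx0.46$. Both limits are best possible. Explicit limits also hold when $w$ varies.
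\end{abstract}

\section{Does the Coincidence Depend on the Equation of State?}

Matter and smooth energy have comparable densities during only a few $e$-folds of the expansion, yet their ratio
$$\R\equiv\rho_Q/\rho_m$$
is now $\R_0\approx2$. The anthropic explanation weights each possible smooth energy density by the mass fraction $f_{c,\infty}$ that ever collapses into galaxies \cite{W87,MSW}. Bludman \cite{B} applied this weight to a cosmological constant (LCDM, $w=-1$) and to quintessence (QCDM, $w=-1/2$). He took the numerical coefficient in the collapse threshold to be the same in both, and found the observed ratio more probable in QCDM.

The best analytic results known to us concern special values of $w$. For LCDM, Garriga, Livio and Vilenkin (GLV) \cite{GLV} derived the distribution of $\R$ at galaxy formation, using Gaussian fluctuations and a fixed linear threshold. Peacock \cite{P} refined this calculation and considered curvature, which acts like $w=-1/3$. Later LCDM work has modelled star formation in detail \cite{Barnes,SPL}. For dynamic smooth energy, there are anthropic studies of a field with a linear potential \cite{GLiV} and of a parametrized $w(a)$ with an estimated distribution of observers in time \cite{EL}. Collapse thresholds have been computed numerically, model by model \cite{CTS,Perc,Pace,Mead}.

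Here we treat all histories $w(a)$ together, within the full nonlinear spherical model. Section 2 obtains inequalities for linear growth. Section 3 extends them to collapse and derives the bounds on $f_{c,\infty}$ (Theorem 2) and on the distribution of $\R$ (Theorem 3). Section 4 asks what the observed coincidence can then tell us about $w$.

\section{Expansion and Linear Growth in a Flat Universe}

The universe contains dust and a separately conserved, unclustered component of positive density. Radiation is neglected. With $N\equiv\ln a$,
$$d\ln\R/dN=\nu\equiv-3w .$$
A {\em history} is any continuous $\nu(N)$ with $0<\nu_1\le\nu(N)\le\nu_2<\infty$, together with a normalization of $\R$. Phantom behavior and crossings of $w=-1$ are allowed. In terms of $H_m^2\equiv8\pi G\rho_m/3$, the Friedmann equation reads
$$h\equiv H/H_m=\sqrt{1+\R}=\Omega_m^{-1/2},$$
so $h$ increases from $1$ to $\infty$.

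We use three clocks: $N$; the matter time $\tau$, with $d\tau=H_m\,dt=dN/h$; and $s=\ln D$, where $D$ is the linear growing mode. They are normalized so that $\tau-N\to0$ and $s-N\to0$ in the far past. The growth equation is
$$D_{\tau\tau}+\tfrac12hD_\tau=\tfrac32D .$$
Written as $(a^{1/2}D_\tau)_\tau=\frac32a^{1/2}D$, it shows that $D$ and $D_\tau$ stay positive. Let $f=ds/dN$ be the growth rate and $\chi=ds/d\tau=hf$. Then
\begin{equation}\label{ric}
d\chi/d\tau=-E,\qquad E(\chi,h)\equiv\chi^2+\tfrac12h\chi-\tfrac32 .
\end{equation}
The positive root of $E$ is $\chi_0=hf_0$, where
\begin{equation}\label{f0}
f_0(\R)=\frac14\left(\sqrt{1+\frac{24}{1+\R}}-1\right),\qquad
\R=\frac{(1-f_0)(3+2f_0)}{f_0(1+2f_0)} .
\end{equation}
The function $f_0$ decreases from $1$ to $0$. Equation (\ref{ric}) is equivalent to the growth-index equation, whose global behavior is studied in \cite{Cald}. We need the following elementary properties.

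\begin{lemma}\label{lin}
(a) In every history, $\chi$ decreases strictly from $1$ to $0$, $f_0<f<1/h$, and $D$ has a finite limit $D_\infty$.

(b) If two histories have $\nu_\one\ge\nu_\two$ at each value of $\R$, then $\chi_\one\ge\chi_\two$ at each value of $\R$.
\end{lemma}

\begin{proof}
(a) Along the solution, $E_\tau=-(2\chi+h/2)E+\chi h_\tau/2$. The source is positive and $E\to0$ in the far past, so $E>0$. Hence $\chi$ decreases and $\chi_0<\chi<1$. Since $d\chi/dN\le-\chi/2+3/(2h)$, we have $\chi\to0$. Since $1/h$ decays exponentially in $N$, $\int^\infty f\,dN$ converges.

(b) With $\xi\equiv\ln\R$, equation (\ref{ric}) becomes $d\chi/d\xi=-E/(\nu h)$. The difference $\Delta=\chi_\one-\chi_\two$ vanishes in the far past and obeys
$$\frac{d\Delta}{d\xi}=-\frac{\chi_\one+\chi_\two+h/2}{\nu_\one h}\,\Delta
+\frac{E(\chi_\two,h)}{h}\left(\frac1{\nu_\two}-\frac1{\nu_\one}\right).$$
The last term is nonnegative, so $\Delta\ge0$.
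\end{proof}

\section{Collapse of Large Scale Structure}

A uniform sphere of unit comoving radius has physical radius $X=a(1-u)$ and density contrast $\delta=(1-u)^{-3}-1$. Subtracting the background acceleration from $\ddot X/X=-(4\pi G/3)[\rho_m(1+\delta)+(1+3w)\rho_Q]$ gives
$$\ddot u+2H\dot u=H_m^2S(u),\qquad S(u)\equiv\tfrac12\left[(1-u)^{-2}-(1-u)\right].$$
Here $S(0)=0$ and $S'\ge S'(0)=3/2$ for $0\le u<1$. In each of our clocks $\theta=N,\tau,s$, this equation takes the form
\begin{equation}\label{sys}
du/d\theta=c_1p,\qquad dp/d\theta=-c_2p+c_3S(u),
\end{equation}
with the coefficients of Table 1, where $\epsilon\equiv\chi^{-2}=\Omega_m/f^2$. The last row follows from $u_\tau=\chi u_s$ and (\ref{ric}). It is well known that in the clock $\ln D$ the cosmology enters only through $\Omega_m/f^2$ \cite{NC}. Usually this quantity is approximated by unity; we use its monotonicity instead.

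\begin{table}[h]
\centering
\begin{tabular}{c|cccc}\hline
{\em clock}&$p$&$c_1$&$c_2$&$c_3$\\ \hline
$N$&$du/d\tau$&$1/h$&$1/2$&$1/h$\\
$\tau$&$du/d\tau$&$1$&$h/2$&$1$\\
$s$&$du/ds$&$1$&$3\epsilon/2-1$&$\epsilon$\\ \hline
\end{tabular}
\caption{Spherical Collapse in Three Clocks}
\end{table}

The growing mode of amplitude $A>0$ has $\delta\sim Aa$, or $(u,p)\sim\frac13Ae^\theta(1,1)$, in the far past. To construct it, put $z=e^{-\theta}(u,p)$. The coefficients approach $(1,\frac12,1)$ exponentially, by Lemma \ref{lin}(a). Thus
$$z'=Mz+F(\theta,z),\qquad M=\begin{pmatrix}-1&1\\3/2&-3/2\end{pmatrix},$$
where $F$ and its Lipschitz constant decay exponentially as $\theta\to-\infty$, for bounded $z$. The eigenvalues of $M$ are $0$ and $-5/2$, and $(1,1)$ is its null vector. The equation
$$z(\theta)=\tfrac13A(1,1)+\int_{-\infty}^\theta e^{M(\theta-\theta')}F(\theta',z(\theta'))\,d\theta'$$
is therefore a contraction at early times and has a unique solution. By Gronwall's inequality, this is the limit as $\theta_i\to-\infty$ of the {\em truncated} solutions, which start from $u=p=\frac13Ae^{\theta_i}$ at $\theta_i$. All these solutions keep $u,p>0$ and exist until $u$ reaches $1$, which we call collapse.

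Let $A_c$ be the infimum of the amplitudes that have collapsed by a given time, and let $\delta_c=A_cD$ be the usual linear threshold. In the Einstein--de Sitter universe, $\delta_c=\dE=\frac3{20}(12\pi)^{2/3}\approx1.686$.

\subsection{Comparison of Collapse Thresholds}

\begin{lemma}\label{comp}
Larger amplitudes collapse no later. The threshold $A_c$ at a given clock reading does not decrease if, at all earlier readings,
\begin{itemize}
\item[(i)] $h$ is raised as a function of $N$, or
\item[(ii)] $h$ is raised as a function of $\tau$, or
\item[(iii)] $\epsilon$ is lowered as a function of $s$.
\end{itemize}
Replacing the coefficients $c_j(\theta)$ by $c_j(\theta+\eta)$ replaces $A_c(\theta)$ by $e^\eta A_c(\theta+\eta)$.
\end{lemma}

\begin{proof}
We use Kamke's comparison argument \cite{K}. Suppose that, along a truncated solution of system II, the right sides of system I are at least those of system II. The difference $d$ of the two truncated solutions, I minus II, then obeys $d'=Kd+(\mbox{nonnegative terms})$. The off-diagonal entries of $K$ are $c_1$ and $c_3$ times a mean value of $S'$, and both are positive. Hence $d$ stays componentwise nonnegative if it starts so. Letting $\theta_i\to-\infty$ orders the growing modes, and I collapses no later than II.

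This proves the first statement. It also proves (i) and (ii), since $p,S\ge0$. In the clock $s$, we have $p_s=p+\epsilon B$ with $B\equiv S(u)-3p/2$, so (iii) requires $B\ge0$. This holds at $\theta_i$, where $p=u$, and it persists because
$$B_s=(S'-\tfrac32)p-\tfrac32\epsilon B .$$
Finally, if $u(\theta)$ has amplitude $A$, then $u(\theta+\eta)$ solves the shifted system and has amplitude $e^\eta A$.
\end{proof}

Comparing a history with its own translate, in two different clocks, now confines the rate at which the threshold falls.

\begin{theorem}\label{rate}
In every history, $1\le\delta_c\le\dE$, and $\delta_c$ is nonincreasing in time. For $N<N'$,
\begin{equation}\label{sand}
\int_N^{N'}f_0\,dN''\le\int_N^{N'}f\,dN''\le\ln\frac{A_c(N)}{A_c(N')}\le\int_N^{N'}\frac{dN''}{h}.
\end{equation}
\end{theorem}

\begin{proof}
We have $\epsilon>1$, and $\epsilon\equiv1$ is the Einstein--de Sitter system. So $\delta_c\le\dE$ by (iii). For $v=1-(1-u)^3$, the inequality $B\ge0$ reads $v_s\le v$. Thus $v\le AD$, and collapse ($v=1$) requires $AD\ge1$.

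Since $\epsilon(s+\eta)\ge\epsilon(s)$ for $\eta>0$, Lemma \ref{comp} gives $e^\eta A_c(s+\eta)\le A_c(s)$. This is the monotonicity of $\delta_c$ and the middle inequality of (\ref{sand}). Since $h(\tau+\eta)\ge h(\tau)$, it also gives $e^\eta A_c(\tau+\eta)\ge A_c(\tau)$, which is the last inequality. The first is Lemma \ref{lin}(a).
\end{proof}

In particular, $A_c$ decreases continuously and strictly from $\infty$ to a limit $A_\infty=\delta_\infty/D_\infty>0$, where $\delta_\infty\equiv\lim\delta_c$. A sphere collapses if and only if $A>A_\infty$, and it does so when $A_c=A$.

\subsection{Asymptotic Collapsed Mass Fraction}

If $A$ is Gaussian with variance $\sigma^2$ on the galactic scale, the Press--Schechter fraction \cite{PS} is
\begin{equation}\label{fc}
f_{c,\infty}={\rm erfc}\sqrt\beta,\qquad\sqrt\beta=\frac{\delta_\infty}{\sqrt2\,\sigma D_\infty}.
\end{equation}
All the nonlinear dynamics is contained in $\delta_\infty$.

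For constant $\nu$, normalize $a$ so that $\R=a^\nu$, and write $\kappa(\nu)$ for $A_\infty$. This is the coefficient that Bludman took to be $1.134$ for both LCDM and QCDM. The growing mode is $D=a\,{}_2F_1(\frac1\nu,\frac12+\frac3{2\nu};1+\frac5{2\nu};-a^\nu)$ \cite{SW}, with the limit \cite{CTS}
\begin{equation}\label{Dinf}
D_\infty(\nu)=\frac{\Gamma(1+\frac5{2\nu})\,\Gamma(\frac12+\frac1{2\nu})}{\Gamma(1+\frac3{2\nu})\,\Gamma(\frac12+\frac3{2\nu})}.
\end{equation}
In units with $H_m^2=a^{-3}$, the sphere obeys $\ddot X=-1/(2X^2)+\frac12(\nu-1)a^{\nu-3}X$. This has an energy integral in two classical cases. Evaluating it as $a\to0$ gives
$$\dot X^2-\frac1X=1-\frac{5A}3\quad(\nu=1),\qquad
\dot X^2-\frac1X-X^2=-\frac{5A}3\quad(\nu=3).$$
The sphere turns around and collapses when $5A/3>1$ and $5A/3>3\cdot2^{-2/3}$, respectively. Hence $\kappa(1)=3/5$ and $\kappa(3)=9/(5\cdot4^{1/3})$, the latter being Weinberg's bound \cite{W87,MSW}. By (\ref{Dinf}), $\delta_\infty(1)=3/2$ and $\delta_\infty(3)=\delta_\Lambda\approx1.6298$. These two solvable cases control the others.

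\begin{theorem}\label{order}
If $w_\one\le w_\two$ at each value of $\R$, then $\delta_{c,\one}\ge\delta_{c,\two}$ at each value of $\R$, including $\R=\infty$. Every history therefore has $\delta_\infty(\nu_1)\le\delta_\infty\le\delta_\infty(\nu_2)$. In particular,
$$\begin{array}{ll}
3/2\le\delta_\infty\le\delta_\Lambda&\mbox{if }-1\le w(a)\le-1/3,\\[2pt]
\delta_\Lambda\le\delta_\infty\le\dE&\mbox{if }w(a)\le-1,
\end{array}$$
and none of these four limits can be improved.
\end{theorem}

\begin{proof}
By Lemma \ref{lin}(a), $h$ can be regarded as a function $h_j(\chi)$ in history $j$. By Lemma \ref{lin}(b), $h_\one(\chi)\ge h_\two(\chi)$. Fix a final ratio $\R$. According to (\ref{ric}), the interval of $s$ between the moment when $\chi=\chi'$ and the final moment is
$$T_j(\chi')=\int_{\chi_j(\R)}^{\chi'}\frac{\chi\,d\chi}{E(\chi,h_j(\chi))}.$$
History I has the larger lower limit and the smaller positive integrand, so $T_\one\le T_\two$ for $\chi'\ge\chi_\one(\R)$. At equal intervals $T$ before the final moment, we thus have $\chi_\one\ge\chi_\two$, or $\epsilon_\one\le\epsilon_\two$.

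Shift both $s$ clocks so that they read zero at the final moment. The shifted thresholds are then $\delta_{c,\one}$ and $\delta_{c,\two}$, and Lemma \ref{comp}(iii) orders them. Letting $\R\to\infty$ orders $\delta_\infty$.

The limits $3/2$ and $\delta_\Lambda$ are attained by constant $w$. For the remaining limit, take $\R=a^\nu$, so that $\tau\to\nu^{-1}\ln4$ in the far future. Lemma \ref{comp}(ii), compared with $h\equiv1$, gives $\delta_\infty\ge\dE\,4^{-1/\nu}D_\infty(\nu)$. This tends to $\dE$ as $\nu\to\infty$.
\end{proof}

For any history with $-1\le w(a)\le-1/3$, linear theory alone thus brackets (\ref{fc}):
$${\rm erfc}\left(\frac{\delta_\Lambda}{\sqrt2\,\sigma D_\infty}\right)\le f_{c,\infty}\le{\rm erfc}\left(\frac{3/2}{\sqrt2\,\sigma D_\infty}\right).$$

\begin{table}[h]
\centering
\begin{tabular}{l|ccc}\hline
{\em model}&$D_\infty$&$\delta_\infty$&$\kappa$\\ \hline
$w=-1/3$&2.500&1.500&0.600\\
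QCDM, $w=-1/2$&1.916&1.500--1.630&0.782--0.851\\
LCDM, $w=-1$&1.437&1.630&1.134\\ \hline
\end{tabular}
\caption{Asymptotic Growth and Collapse Thresholds for $\R=a^\nu$}
\end{table}

Table 2 shows the consequence for QCDM. Equation (\ref{Dinf}) gives exactly $D_\infty(3/2)=\frac43D_\infty(3)$, so $\kappa(3/2)\le\frac34\kappa(3)$. The two coefficients are therefore not equal. With $a_0=1$ we have $A_\infty=\kappa\R_0^{1/\nu}$, and at equal $\sigma$,
$$0.69\,\R_0^{1/3}\le\sqrt{\beta_{QCDM}/\beta_{LCDM}}\le\tfrac34\,\R_0^{1/3}.$$
So QCDM collapses {\em more} mass than LCDM whenever $\R_0<64/27$. At $\R_0=2$, Bludman's LCDM fraction $0.696$ corresponds to a QCDM fraction between $0.71$ and $0.74$, in place of his $0.623$.

\subsection{Distribution of the Ratio at Collapse}

Consider the family $\R=\lambda g(N)$, where $g$ has a given history and the normalization $\lambda>0$ has a flat prior. Let the finite measure $\mu(dA)$ be the distribution of mass over amplitudes $A>0$. We assume only that $\mu$ is independent of $\lambda$ and that $0<\int A^{\nu_2}d\mu<\infty$. Press--Schechter theory takes $\mu$ to be a half Gaussian, but any spectrum or non-Gaussian statistics is allowed.

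Weighting by collapsed mass means using $d\lambda\,\mu(dA)$ on the region $A>A_\infty(\lambda)$. The marginal in $\lambda$ is the usual anthropic weight $f_{c,\infty}\,d\lambda$. Following GLV, we ask for the ratio $\R_c$ at the time of collapse, and write $\PP(r)$ for the probability that $\R_c\le r$. Define
\begin{align}
\PP_-(r)&\equiv\exp\left(-\int_r^\infty\frac{d\R}{\R h}\right)=\frac{\sqrt{1+r}-1}{\sqrt{1+r}+1},\label{Pm}\\
\PP_+(r)&\equiv\exp\left(-\int_r^\infty\frac{f_0\,d\R}{\R}\right)=\left.\frac{(1-f_0)(1+2f_0)^{1/2}}{(1+2f_0/3)^{3/2}}\right|_{f_0=f_0(r)}.\label{Pp}
\end{align}
The first integral follows from $\R=h^2-1$. The second follows from (\ref{f0}), which gives
$$-f_0\,d\ln\R=\left[\frac1{1-f_0}+\frac3{3+2f_0}-\frac1{1+2f_0}\right]df_0 .$$

\begin{theorem}\label{main}
Let $k=\nu_2/\nu_1$. For every history and every $\mu$ as above, the anthropic weight is normalizable and
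\begin{equation}\label{law}
\PP_-(r/k^2)\le\PP(r)\le\PP_+(k^2r)\qquad(r>0).
\end{equation}
If $w(a)$ is nondecreasing, the upper bound holds with $k=1$. If $w(a)$ is nonincreasing, the lower bound holds with $k=1$.

For constant $w$, $\PP$ is independent of $\mu$ and satisfies $\PP_-\le\PP\le\PP_+$. It tends to $\PP_-$ as $w\to-\infty$ and to $\PP_+$ as $w\to0$.
\end{theorem}

\begin{proof}
{\em Changing the normalization.} Put $\ell=\ln\lambda$ and $L(N,\ell)=\ln A_c$. For $\eta>0$ we have $g(N+\eta/\nu_2)\le e^\eta g(N)\le g(N+\eta/\nu_1)$. Lemma \ref{comp}(i) and the shift rule give
\begin{equation}\label{shift}
\frac\eta{\nu_2}+L\Big(N+\frac\eta{\nu_2},\ell\Big)\le L(N,\ell+\eta)\le\frac\eta{\nu_1}+L\Big(N+\frac\eta{\nu_1},\ell\Big).
\end{equation}
Letting $N\to\infty$ shows that $L_\infty(\ell)=\ln A_\infty$ increases with slope between $1/\nu_2$ and $1/\nu_1$. A given $A$ therefore collapses exactly when $\ell<\ell_\infty(A)$, where $L_\infty(\ell_\infty)=\ln A$. Moreover $e^{\ell_\infty}\le C(1+A^{\nu_2})$ for a constant $C$, so the total weight is finite.

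{\em Motion of the collapse time.} Fix $A$, and define $N(\ell)$ for $\ell<\ell_\infty$ by $L(N(\ell),\ell)=\ln A$. Write $N=N(\ell)$ and $N'=N(\ell+\eta)$, so that $L(N',\ell+\eta)=L(N,\ell)$. Apply (\ref{shift}) at $N'$. Its left half shows that $N'+\eta/\nu_2>N$, and then (\ref{sand}), in the history $\ell$, gives
$$\int_N^{N'+\eta/\nu_2}\frac{dN''}h\ge\frac\eta{\nu_2},\qquad
\int_N^{N'+\eta/\nu_1}f_0\,dN''\le\frac\eta{\nu_1}.$$
Since $h>1$ and $f_0>0$, these make $N(\ell)$ increasing and locally Lipschitz. Letting $\eta\to0$, we find almost everywhere
$$\frac{h-1}{\nu_2}\le\frac{dN}{d\ell}\le\frac{1/f_0-1}{\nu_1},$$
with $h$ and $f_0$ evaluated at $\R_c$. For $\xi=\ln\R_c=\ell+\ln g(N(\ell))$ we have $d\xi/d\ell=1+\nu\,dN/d\ell$, and so
\begin{equation}\label{slope}
1+\frac{h-1}k\le\frac{d\xi}{d\ell}\le1+k\Big(\frac1{f_0}-1\Big).
\end{equation}

Squaring shows that the left side is at least $\sqrt{1+\R_c/k^2}$. For the right side, put $j=1/f_0-1$. Then (\ref{f0}) reads $\R=j(3j+5)/(j+3)$, which grows by at most a factor $k^2$ when $j$ is multiplied by $k$. Hence
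\begin{equation}\label{inv}
f_0(k^2\R_c)\le\frac{d\ell}{d\xi}\le\frac1{\sqrt{1+\R_c/k^2}} .
\end{equation}

{\em Integration.} As $\ell\to-\infty$, $\xi\to-\infty$ by (\ref{slope}). As $\ell\to\ell_\infty$, $\xi\to\infty$, because (\ref{sand}) gives
$$\ln A-L_\infty(\ell)\ge\frac1{\nu_2}\int_{\R_c}^\infty f_0\,\frac{d\R}{\R}$$
and the left side tends to zero. Given $A$, the variable $\lambda$ is uniform on $(0,e^{\ell_\infty})$. Therefore
\begin{equation}\label{cond}
\PP(r\,|\,A)=\exp\left(-\int_{\ln r}^\infty\frac{d\ell}{d\xi}\,d\xi\right).
\end{equation}
Inserting (\ref{inv}) proves (\ref{law}) for each $A$, and hence for the average over $A$.

{\em Monotone histories.} The use of (\ref{shift}) at $N'$ involves $g$ only up to $N'+\eta/\nu_1$. We may thus replace $\nu_1$ and $\nu_2$ by the infimum and supremum of $\nu$ over that past. If $w$ is nondecreasing, the infimum tends to $\nu(N)$ as $\eta\to0$, so the right side of (\ref{slope}) holds with $k=1$. If $w$ is nonincreasing, the same is true of the supremum and the left side.

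{\em Constant $w$.} Now (\ref{shift}) is an equality, so the threshold at a given $\R$ scales as $\lambda^{1/\nu}$. The amplitude cancels from (\ref{cond}), leaving the exact law
\begin{equation}\label{exact}
\PP(r)=\left[\frac{A_\infty}{A_c(r)}\right]^\nu=\left[\frac{\delta_\infty}{\delta_c(r)}\right]^\nu\exp\left(-\int_r^\infty f\,\frac{d\R}\R\right).
\end{equation}
By Theorem \ref{rate}, the first factor on the right lies between $\dE^{-\nu}$ and $1$.

For large $\nu$, use $d\chi/d\xi=-E/(\nu h)$ and $0<E\le(h-1)/2$. These give $\chi\to1$, or $f\to1/h$, at each $\R$. By dominated convergence, the exponential in (\ref{exact}) tends to $\PP_-$. It is an upper bound for $\PP$, so $\PP\to\PP_-$.

For small $\nu$, use $E=(\chi-\chi_0)(\chi+\chi_0+h/2)$, which gives $f-f_0\le2E/h^2\le2E/h$. Since $\chi$ falls from $1$ to $0$, $\int(E/h)\,d\xi=\nu$. Hence $\PP\ge(e^2\dE)^{-\nu}\PP_+$, and $\PP\to\PP_+$.
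\end{proof}

For $\nu=3$ and a fixed linear threshold, (\ref{exact}) reduces to $(D/D_\infty)^3$. This is the GLV distribution (Eq.~13 of \cite{GLV}), in which the cancellation of the fluctuation amplitude already appears.

Theorem \ref{main} also survives two common changes of assumption. A fixed linear threshold, $A_c\propto1/D$, obeys (\ref{sand}) and, by the linear version of Lemma \ref{comp}, (\ref{shift}). It therefore gives the same bounds. A prior $\lambda^{\alpha-1}d\lambda$ with $\alpha>0$ raises (\ref{cond}), and so both bounds, to the power $\alpha$, provided $\int A^{\alpha\nu_2}d\mu<\infty$.

\section{Comparable Densities at Collapse Are Likely for Every Constant $w<0$}

Table 3 evaluates the closed forms (\ref{Pm}) and (\ref{Pp}). For every constant $w<0$ the median of $\R_c$ lies between $2$ and $8$, and at the observed ratio
$$2-\sqrt3\le\PP(2)\le\frac{3\sqrt6}{16}.$$
By (\ref{inv}) and (\ref{cond}), $\PP(0.1)/\PP(10)\le\PP_+(0.1)/\PP_+(10)<0.058$, so that $\PP(10)-\PP(0.1)>0.50$. More than half of all collapsed mass thus forms while the two densities are within a factor of ten of each other. For an arbitrary history between Bludman's two models, $-1\le w(a)\le-1/2$, we have $k=2$ and $0.10<\PP(2)<0.76$.

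\begin{table}[h]
\centering
\begin{tabular}{l|ccccc}\hline
$r$&0.1&1&2&10&100\\ \hline
$\PP_-(r)$&0.023&0.171&0.267&0.536&0.819\\
$\PP_+(r)$&0.046&0.308&0.460&0.790&0.972\\ \hline
\end{tabular}
\caption{Optimal Limits on the Probability that $\R_c\le r$ for Constant $w<0$ (rounded outward)}
\end{table}

What, then, does the coincidence say about $w$? For constant $w$, equations (\ref{inv}) and (\ref{cond}) confine the probability density itself, for almost every $r$:
$$f_0(r)\,\PP_-(r)\le\frac{d\PP}{d\ln r}\le\frac{\PP_+(r)}{\sqrt{1+r}} .$$
At $r=2$ these limits are $0.1340$ and $0.2652$. Finding $\R\approx2$ at collapse therefore cannot favor one constant equation of state over another by as much as a factor of two.

Observers appear some time after collapse, and this delay does distinguish the models. If they appear after a further expansion by a factor $b$, they see $b^\nu\R_c$, whose distribution is $\PP(rb^{-\nu})$. For $b=2$, the probability of seeing $\R\le2$ lies between $0.055$ and $0.106$ in LCDM, and between $0.132$ and $0.243$ in QCDM. Bludman's preference for quintessence survives in this form, because the ratio grows more slowly in QCDM during the delay.

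These results hold within the spherical model, with observers counted by collapsed mass and with the stated priors. They do not include the efficiency of star formation, clustering of the smooth energy, or histories in which its density turns negative or its ratio to matter stops growing. We do not claim that the factor $k^2$ in (\ref{law}) is optimal. Within this framework, the coincidence follows from selection for any negative equation of state of bounded range, and it gives little evidence for a particular one.

\end{document}
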